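\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The holes of a spider's web fast escaping set]{The holes of a spider's web\\ fast escaping set: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osborne described the components of the complement of a spider's web fast escaping set. We give short, mutually independent proofs of his structure theorems, under the original hypotheses. Components with bounded orbits are identified with components of a polynomial filled Julia set by one explicit interpolation. The density of singleton periodic components, first obtained from the solution of the Branner--Hubbard conjecture and the Ahlfors five islands theorem, is deduced from the Riemann--Hurwitz formula. We also recover the results on the topology and the orbit types of the components.
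\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $f$ be a transcendental entire function with iterates $f^n$. We write $F(f)$ for its Fatou set, the largest open set on which the iterates form a normal family, and $J(f)=\C\setminus F(f)$ for its Julia set. The basic theory can be found in~\cite{B93}.

Put $M(r)=\max_{|z|=r}|f(z)|$, and fix $R>0$ with $M(r)>r$ for all $r\ge R$. The numbers $R_0=R$, $R_{n+1}=M(R_n)$ increase to infinity. The \textit{fast escaping set} of Bergweiler and Hinkkanen \cite{BH} is
\[
A(f)=\bigcup_{L\in\N}f^{-L}(A_R(f)),\quad\text{where }
A_R(f)=\{z:|f^n(z)|\ge R_n\text{ for }n\in\N\}.
\]
In the terminology of Rippon and Stallard \cite{RS12}, a connected set is a \textit{spider's web} if it contains the boundaries of an increasing sequence of bounded simply connected domains with union $\C$. They showed that $A_R(f)$ has this form for many functions, including all those with a multiply connected Fatou component. See also the survey \cite[Section 7.4]{BR}.

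\textit{Throughout the paper, $f$ and $R$ are as above and $A_R(f)$ is a spider's web.}

Under this hypothesis, Osborne \cite{O1} proved the four theorems below. Our purpose is to prove them more simply. Section~\ref{prelim} derives from the definitions the few facts about holes in the web that we need. Each later section depends only on Section~\ref{prelim}.

Section~\ref{topology} treats the topology of a single component. A set \textit{surrounds} whatever lies in one of its bounded complementary components. A point of $J(f)$ is \textit{buried} if it is on the boundary of no Fatou component, and a component of $J(f)$ is buried if all its points are.

\begin{theorem}[{\cite[Theorem 1.1]{O1}}]
\label{buried}
The following hold for each component $K$ of $A(f)^c$.
\begin{enumerate}[(a)]
\item We have $\partial K\subset J(f)$ and $\operatorname{int}K\subset F(f)$. If the closure of a Fatou component meets $K$, then it is contained in $K$.
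\item In any neighbourhood of $K$ there is a closed subset of $A(f)\cap J(f)$ that surrounds $K$. If $\operatorname{int}K=\emptyset$, then all points of $K$ are buried points of $J(f)$.
\item Suppose that $f$ has a multiply connected Fatou component. Then in any neighbourhood of $K$ there is one that surrounds $K$. If also $\operatorname{int}K=\emptyset$, then $K$ is a buried component of $J(f)$.
\end{enumerate}
\end{theorem}

The sets $f^k(K)$, $k\ge0$, are again components of $A(f)^c$, and they form the \textit{orbit} of $K$. Section~\ref{orbits} counts the components with various kinds of orbit. A single diagonal argument deals with both of the unbounded kinds, and no classification of itineraries is required.

\begin{theorem}[{\cite[Theorem 1.2]{O1}}]
\label{uncountable}
Each of the following is true of uncountably many components of $A(f)^c$:
\begin{enumerate}[(a)]
\item the orbit is bounded;
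\item the orbit is unbounded and has a bounded subsequence;
\item the orbit tends to infinity.
\end{enumerate}
\end{theorem}

In Section~\ref{bounded} we prove Osborne's main result on bounded orbits, which was modelled on work of Kisaka and of Zheng (see \cite[Section 5]{O1}).

\begin{theorem}[{\cite[Theorem 1.4]{O1}}]
\label{poly}
If a component $K$ of $A(f)^c$ has bounded orbit, then there are a polynomial $g$ of degree at least $2$ and a quasiconformal homeomorphism of $\C$ that maps each $f^k(K)$, $k\ge0$, onto a component of the filled Julia set of $g$.
\end{theorem}

The proof in \cite{O1}, like its extension in \cite{O3}, draws a smooth curve between two loops and then invokes the Straightening Theorem of Douady and Hubbard \cite{DH}. We observe that the definition of $A(f)$ already provides a polynomial-like iterate whose range is a round disc. For such a map their surgery reduces to one formula, so we can work directly from the measurable Riemann mapping theorem.

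Section~\ref{periodic} concerns the concluding theorem of \cite{O1}, which strengthens a result of Dom\'{\i}nguez \cite{D}. Here the saving is greatest.

\begin{theorem}[{\cite[Theorem 1.6]{O1}}]
\label{singleton}
The periodic points $p$ for which $\{p\}$ is a component of $A(f)^c$ form a dense subset of $J(f)$. When $f$ has a multiply connected Fatou component, each such $\{p\}$ is a buried component of $J(f)$.
\end{theorem}

The original proof uses all three preceding theorems and the solution of the Branner--Hubbard conjecture \cite{QY}. It then applies the Ahlfors five islands theorem, following Bergweiler \cite{B00}. Osborne later found dense sets of buried points in spider's web Julia sets without polynomial dynamics, and remarked that these points can be taken periodic \cite[Section 4]{O2}, but that argument still rests on Ahlfors' theory. We use none of these results. The iterates of $f$ are proper maps on the holes of the web, so a count of critical points produces a singleton periodic component in one of any two disjoint holes. Applying this fact twice gives density.

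\section{Preliminary material}
\label{prelim}

Write $X=A(f)^c$ and $\Delta(r)=\{z:|z|<r\}$. By the maximum principle, $f(\Delta(R_n))\subset\Delta(R_{n+1})$. For $L\in\Z$, consider the open set
\[
\Omega_L=\{z:|f^n(z)|<R_{n+L}\text{ for some }n\ge\max\{0,-L\}\},
\]
the complement of the level $A_R^L(f)$ of \cite{RS12}. Once the defining inequality holds, it holds for all larger $n$. Hence
\[
\Omega_0=A_R(f)^c,\qquad
\Omega_L=f^{-1}(\Omega_{L+1})\subset\Omega_{L+1},\qquad
X=\bigcap_{L\in\Z}\Omega_L.
\]
In particular, $X$ is completely invariant. It contains every point with bounded orbit.

We call a component of $\Omega_L$ a \textit{hole of level $L$}. The components of the preimage of a hole are holes. For $n\ge0$, let $H_n$ be the hole of level $n$ that contains $\Delta(R_n)$. The $H_n$ increase and exhaust $\C$.

Recall that if $g$ is a non-constant entire function, $V$ is a domain and $U$ is a bounded component of $g^{-1}(V)$, then $g:U\to V$ is proper. Thus it is onto, it has finite degree, and $g(\partial U)\subset\partial V$.

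The next two lemmas are known from \cite[Section 7]{RS12} and \cite[Sections 2 and 3]{O1}. We prove them in full.

\begin{lemma}
\label{holes}
Let $G$ be a hole of level $L$.
\begin{enumerate}[(a)]
\item $G$ is bounded and simply connected, and $\partial G\subset\Omega_L^c\subset A(f)$. Hence a connected subset of $X$ that meets $\overline G$ lies in $G$.
\item $f^n$ maps $G$ properly onto a hole of level $L+n$, and this hole is $H_{L+n}$ for all large $n$. Also $f(H_m)=H_{m+1}$ for $m\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A hole of level at most $0$ meets one of the domains in the definition of a spider's web and misses its boundary, so it is bounded. Any hole $G'$ meets the dense set $f(\C)$. If the holes one level lower are bounded, then $G'$ is the image of one of them. By induction all holes are bounded, and so $f$ maps each properly onto a hole of the next level.

If $z\in G$, then $f^n(z)\in\Delta(R_{L+n})$ for large $n$, so $f^n(G)=H_{L+n}$. Likewise $f(0)\in\Delta(R_{m+1})$ gives $f(H_m)=H_{m+1}$.

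On a Jordan curve in $G$ we have $|f^n|<R_{n+L}$ for some $n$, by compactness. The same then holds inside the curve, so $G$ is simply connected. Finally, $\partial G$ misses $\Omega_L$ because $\Omega_L$ is open.
\end{proof}

\begin{lemma}
\label{nest}
Let $K$ be a component of $X$ and, for $l\ge0$, let $G_l$ be the hole of level $-l$ containing $K$. Then $K=\bigcap_l G_l=\bigcap_l\overline{G_l}$. Consequently $K$ is compact, every neighbourhood of $K$ contains $\overline{G_l}$ for large $l$, and $f(K)$ is a component of $X$.
\end{lemma}

\begin{proof}
Choose $N$ with $\overline{H_0}\subset\Delta(R_N)$. For large $n$,
\[
f^n(\overline{G_{l+N}})=\overline{H_{n-l-N}}=f^{n-l-N}(\overline{H_0})\subset\Delta(R_{n-l}),
\]
so $\overline{G_{l+N}}\subset G_l$. The two intersections therefore agree. A nested intersection of continua is connected, and this one lies in $X$ and contains $K$, so it equals $K$.

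By compactness, $f(K)=\bigcap_l\overline{f(G_l)}$. The sets $f(G_l)$ are the holes of level $1-l$ containing $f(K)$, so this is a component of $X$ by the first part.
\end{proof}

Transcendence enters through the following observation.

\begin{lemma}
\label{many}
There are infinitely many holes of level $0$, and the degree $d_n$ of $f:H_n\to H_{n+1}$ tends to infinity.
\end{lemma}

\begin{proof}
By Picard's theorem, some point of $H_1$ has infinitely many preimages. They all lie in $\Omega_0$, and each hole contains only finitely many. Any finite set of them lies in $H_n$ for all large $n$.
\end{proof}

For the assertions about multiply connected Fatou components we use a theorem of Baker \cite[Theorem 3.1]{Ba}. It states that if $U$ is such a component, then the sets $f^k(U)$ are bounded Fatou components, $\operatorname{dist}(0,f^k(U))\to\infty$, and $f^{k+1}(U)$ surrounds $f^k(U)$ for large $k$. We need only this immediate consequence.

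\begin{lemma}[Baker]
\label{baker}
If $f$ has a multiply connected Fatou component and $B$ is a bounded set, then some Fatou component is disjoint from $B$ and contains a Jordan curve surrounding $B$.
\end{lemma}

\section{The topology of the components}
\label{topology}

In this section only, we use a result of Rippon and Stallard \cite[Theorem 1.2(a)]{RS12}, valid for every transcendental entire function and also used in \cite{O1}. For a Fatou component $U$ and $L\in\Z$,
\begin{equation}
\label{RS}
U\not\subset\Omega_L\quad\Longrightarrow\quad\overline U\cap\Omega_{L-1}=\emptyset.
\end{equation}

\begin{proof}[Proof of Theorem \ref{buried}]
Let $G_l$ be as in Lemma~\ref{nest}. By \eqref{RS},
\begin{equation}
\label{trap}
\text{a Fatou component that meets $\overline{G_{l+1}}$ lies in $G_l$.}
\end{equation}

(a) If $U$ is a Fatou component and $\overline U$ meets $K$, then $U$ meets every $G_l$. So $\overline U\subset K$ by \eqref{trap} and Lemma~\ref{nest}. In particular $K\cap F(f)\subset\operatorname{int}K$, which gives $\partial K\subset J(f)$. On $\operatorname{int}K$ the iterates omit $A(f)$, so they are normal by Montel's theorem.

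(b) Let $V$ be the union of $G_{l+1}$ and all Fatou components that meet it (a similar enlargement appears in \cite[Section 3]{O2}). This is a domain with $K\subset V\subset G_l$, so $\partial V$ surrounds $K$ and lies in $\overline{G_l}$. A Fatou component that meets $V$ lies in $V$, so $\partial V\subset J(f)$.

Each point of $V\setminus G_{l+1}$ lies in a Fatou component that meets $\partial G_{l+1}$. By \eqref{RS}, the closed set $\Omega_{-l-2}^c$ therefore contains $V\setminus G_{l+1}$ as well as $\partial G_{l+1}$. Hence $\partial V\subset\Omega_{-l-2}^c\subset A(f)$. Taking $l$ large proves the first assertion. The second is immediate from (a).

(c) By Lemma~\ref{baker} there is a Jordan domain $D\supset H_0$ with $\partial D\subset F(f)$. Choose $P$ with $D\subset H_P$. Given $l\ge1$, take $m$ large and put $n=m+l+P$, so that
\[
f^n(K)\subset f^n(G_{l+P})=H_m\subset f^m(D)\subset H_{m+P}.
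\]
Let $W$ be the component of $f^{-n}(f^m(D))$ containing $K$. Then $W\subset G_l$, and $\partial W\subset F(f)$ because $f^n(\partial W)\subset\partial f^m(D)\subset f^m(\partial D)$.

The outer boundary of $W$ is a continuum surrounding $K$, and so lies in a single Fatou component $U$. We have $U\subset G_{l-1}$ by \eqref{trap}. As $U\not\subset K$, part (a) gives $U\cap K=\emptyset$. Thus $U$ surrounds $K$ and is multiply connected.

If $\operatorname{int}K=\emptyset$, then the component of $J(f)$ containing $K$ misses $\partial W$, so it lies in $G_l$ for every $l$. It therefore equals $K$, which is buried by (b).
\end{proof}

\section{Orbits of the components}
\label{orbits}

We use a familiar covering principle (see \cite[Lemma 1]{RS11}). If $g$ is continuous and $C_0,C_1,\dots$ are non-empty compact sets with $g(C_k)\supset C_{k+1}$, then some $z$ satisfies $g^k(z)\in C_k$ for all $k$. Indeed, the compact sets $\bigcap_{k\le m}g^{-k}(C_k)$ are nested and non-empty.

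Part (a) below uses the two-set construction from the proof of \cite[Theorem~1.3]{O3}. The idea of slowing an orbit by making it wait comes from \cite{RS11,O1}.

\begin{proof}[Proof of Theorem \ref{uncountable}]
(a) Take disjoint holes $D_1,D_2$. By Lemma~\ref{holes}(b), some iterate $g$ of $f$ satisfies $g(D_i)\supset\overline{D_1}\cup\overline{D_2}$ for $i=1,2$. For any sequence $(s_k)$ in $\{1,2\}$ there is then a point $z$ with $g^k(z)\in\overline{D_{s_k}}$ for all $k$. Its orbit is bounded, so it lies in a component $K$ of $X$, and $g^k(K)\subset D_{s_k}$ by Lemma~\ref{holes}(a). Thus $K$ has bounded orbit and determines the sequence.

(b) and (c) With $d_n$ as in Lemma~\ref{many}, define compact sets
\[
E_n=\overline{H_n}\setminus\bigcup_{j\,:\,d_j<d_n}H_j.
\]
Since $d_n\to\infty$, we have $\operatorname{dist}(0,E_n)\to\infty$, and the set removed is either empty or a single $H_j$. A point of $H_{n+1}$ has $d_n$ preimages in $H_n$, counting multiplicity, and at most $d_j$ in $H_j$. Hence $f(E_n)=\overline{H_{n+1}}$, which contains $E_m$ for all $m\le n+1$.

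Let $K_1,K_2,\dots$ be any list, possibly finite or empty, of components with unbounded orbits. It suffices to find components of types (b) and (c) that are not on the list. Put $t_0=0$, and choose integers $t_n>t_{n-1}+n$ such that
\[
\overline{H_n}\subset\Delta(R_{t_n-n})\quad\text{and, if $K_n$ is defined,}\quad f^{t_n}(K_n)\not\subset H_n.
\]
Put $s_0=0$ and, for $t_{n-1}<k\le t_n$,
\[
s_k=\begin{cases}\min\{n,\,k-t_{n-1}\}&\text{for type (b)},\\ n&\text{for type (c)}.\end{cases}
\]
In both cases $s_{k+1}\le s_k+1$, so some $z$ satisfies $f^k(z)\in E_{s_k}$ for all $k$. Since $s_{t_n}=n$, we have $z\in\Omega_{-n}$ for every $n$. Thus $z$ lies in a component $K$ of $X$.

By Lemma~\ref{holes}(a), $f^k(K)\subset E_{s_k}\cap H_{s_k}$ for all $k$. So $K$ has the required type, and $K\ne K_n$ because $f^{t_n}(K)\subset H_n$.
\end{proof}

\section{Components with bounded orbits}
\label{bounded}

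The measurable Riemann mapping theorem states that every measurable $\mu$ on $\C$ with $\|\mu\|_\infty<1$ is the Beltrami coefficient of a quasiconformal homeomorphism $\phi$ of $\C$. If $T:\C\to\C$ is quasiregular and $T^*\mu=\mu$ almost everywhere, then $\phi\circ T\circ\phi^{-1}$ is entire, by Weyl's lemma. See \cite[Chapters I and VI]{CG}. The surgery below is that of \cite{DH}, specialised to a round range.

\begin{proof}[Proof of Theorem \ref{poly}]
Take a disc $B=\Delta(r)$ that contains the orbit of $K$ and on which $f$ is not injective. Choose $j$ with $R_j>r$, and then $n\ge1$ with $\overline{H_j}\subset\Delta(R_{n+j})$. Choose $\rho<R_{n+j}$ so that
\[
\overline{H_j}\cup f^n(\overline B)\subset\Delta(\rho)
\]
and no critical value of $f^n$ has modulus $\rho$. The component $U$ of $\{|f^n|<\rho\}$ containing $B$ lies in $\Omega_j$, hence in $H_j$, and so $\overline U\subset\Delta(\rho)$. The map $f^n:U\to\Delta(\rho)$ is proper, of some degree $q\ge2$. By the maximum principle $U$ is simply connected, and by the choice of $\rho$ its boundary is an analytic Jordan curve.

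Let $\psi$ map $\{|w|>1\}$ conformally onto $\C\setminus\overline U$, fixing $\infty$. It extends conformally across the unit circle, and
\[
f^n(\psi(e^{it}))=\rho e^{ih(t)},\qquad\text{where }h'>0\text{ and }h(t+2\pi)=h(t)+2\pi q.
\]
Choose $\varepsilon>0$ so that the collar $C=\psi(\{1\le|w|\le e^\varepsilon\})$ lies in $\Delta(\rho)$, and put $\chi(s)=\min\{s/\varepsilon,1\}$. Define a continuous map $T:\C\to\C$ by $T=f^n$ on $U$ and
\[
T(\psi(e^{s+it}))=\rho\exp\bigl(qs+i\bigl[(1-\chi(s))h(t)+\chi(s)qt\bigr]\bigr),\qquad s\ge0.
\]
Outside $U\cup C$ we have $T=\rho\,(\psi^{-1})^q$, the exponent denoting an ordinary power, so $T$ is holomorphic off $C$. On $C$, in the logarithmic coordinates displayed, its derivative is a bounded triangular matrix with diagonal entries at least $\min\{q,\min h'\}>0$. Hence $T$ is quasiregular.

We have $|T|\ge\rho$ off $U$. The maximum principle, applied to $z/T(z)$ on $\rho\le|z|\le\infty$, gives $|T(z)|\ge e^{q\varepsilon}|z|$ there. It follows that each $T$-orbit visits $C$ at most once, and that the set of points with bounded $T$-orbit is
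\[
Y=\{z:f^{nk}(z)\in U\text{ for all }k\ge0\}.
\]

On each of the disjoint sets $T^{-k}(C)$, $k\ge0$, let $\mu$ be the Beltrami coefficient of $T^{k+1}$, and put $\mu=0$ elsewhere. Then $T^*\mu=\mu$. Also $\|\mu\|_\infty<1$, because only the last of these $k+1$ steps can fail to be holomorphic. With $\phi$ as above, $g=\phi\circ T\circ\phi^{-1}$ is entire, tends to infinity at infinity and is not injective. So $g$ is a polynomial of degree at least $2$, and its filled Julia set is $\phi(Y)$.

Finally, $f^k(K)\subset Y\subset X$ for every $k\ge0$. Being a component of $X$, the set $f^k(K)$ is a component of $Y$, and the theorem follows.
\end{proof}

\begin{remark}
We have $\phi\circ f^n=g\circ\phi$ on $U$, just as in \cite{O1}. The consequences drawn from polynomial dynamics in \cite[Theorem 1.5]{O1} therefore follow as they do there, and we claim no simplification of that step.
\end{remark}

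\section{Periodic components}
\label{periodic}

For a proper map, two target domains are enough to guarantee a simple island. This elementary fact is known, and has been used to find fixed points; see \cite[Lemma 4.2]{B06}. We apply it to holes, and include its proof in the following lemma. The contraction at the end is as in \cite{B00,O1}.

\begin{lemma}
\label{two}
If $D_1$ and $D_2$ are disjoint holes, then one of them contains a repelling periodic point $p$ such that $\{p\}$ is a component of $X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{holes}(b), some iterate $g$ of $f$ maps each $D_i$ properly onto a hole containing $\overline{D_1}\cup\overline{D_2}$. Fix $i$, and let $d$ be the degree of $g$ on $D_i$.

The components of $g^{-1}(D_1\cup D_2)$ that meet $D_i$ are holes. Their closures lie in $D_i$, since $g(\partial D_i)$ misses $\overline{D_1}\cup\overline{D_2}$. Let $e_1,\dots,e_m$ be the degrees of $g$ on these components. Holes are simply connected, so counting preimages, and counting critical points by the Riemann--Hurwitz formula, gives
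\[
\sum_{\nu=1}^m e_\nu=2d,\qquad\sum_{\nu=1}^m(e_\nu-1)\le d-1.
\]
Thus $m>d$, and some $e_\nu$ equals $1$.

For each $i$ we have now found $\sigma(i)\in\{1,2\}$ and a branch $\phi_i:D_{\sigma(i)}\to D_i$ of $g^{-1}$ with relatively compact image. Choose $i$ with $\sigma(\sigma(i))=i$. Then $\phi=\phi_i\circ\phi_{\sigma(i)}$ is a branch of $g^{-2}$ that maps $D_i$ into a compact subset of itself. By the Schwarz lemma, $\phi$ has an attracting fixed point $p$, and $\bigcap_k\phi^k(D_i)=\{p\}$.

The point $p$ is a repelling periodic point of $f$, so $p\in X$. Each $\phi^k(D_i)$ is a component of $g^{-2k}(D_i)$, hence a hole, and therefore contains the component of $X$ through $p$. That component is thus $\{p\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{singleton}]
Let $S$ be the set of points $z$ for which $\{z\}$ is a component of $X$. By Lemmas~\ref{many} and~\ref{two}, $S$ has at least two points. Also $f^{-1}(S)\subset S$, since $X$ is completely invariant and the fibres of $f$ are discrete. By Montel's theorem, every open set that meets $J(f)$ therefore meets $S$, and so contains a hole by Lemma~\ref{nest}.

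As $J(f)$ has no isolated points, every open set that meets $J(f)$ in fact contains two disjoint holes. By Lemma~\ref{two}, it contains a periodic point belonging to $S$. Conversely, every periodic $p\in S$ lies in $J(f)$, because by Lemma~\ref{nest} it is a limit of escaping points. This proves the first assertion.

Suppose now that $f$ has a multiply connected Fatou component, and that $p\in S$ is fixed by an iterate $g$ of $f$. Lemma~\ref{baker}, applied to a disc about $p$, gives a Fatou component $U$ with $p\notin\overline U$ and a Jordan curve $\gamma\subset U$ surrounding $p$. Let $E$ be either the component of $J(f)$ containing $p$, or a set $W\cup\{p\}$, where $W$ is a Fatou component with $p\in\partial W$.

Each $g^k(E)$ is connected, contains $p$ and misses $U$. In the second case this is because $g^k(W)\subset U$ would imply $p\in\overline U$. Hence all the sets $g^k(E)$ lie inside $\gamma$. It follows that $E\subset X$, and so $E=\{p\}$. Thus $\{p\}$ is a component of $J(f)$, and no such $W$ exists.
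\end{proof}

\begin{remark}
Theorems \ref{buried}(b) and \ref{singleton} show in particular that $J(f)$ has buried points, which is \cite[Theorem 1.3]{O1}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} I. N. Baker, Wandering domains in the iteration of entire functions, \textit{Proc. London Math. Soc.} (3) 49 (1984), 563--576.

\bibitem{B93} W. Bergweiler, Iteration of meromorphic functions, \textit{Bull. Amer. Math. Soc.} 29 (1993), 151--188.

\bibitem{B00} W. Bergweiler, The role of the Ahlfors five islands theorem in complex dynamics, \textit{Conform. Geom. Dyn.} 4 (2000), 22--34.

\bibitem{B06} W. Bergweiler, Fixed points of composite entire and quasiregular maps, \textit{Ann. Acad. Sci. Fenn. Math.} 31 (2006); arXiv:math/0509635.

\bibitem{BH} W. Bergweiler and A. Hinkkanen, On semiconjugation of entire functions, \textit{Math. Proc. Cambridge Philos. Soc.} 126 (1999), 565--574.

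\bibitem{BR} W. Bergweiler and L. Rempe, The escaping set in transcendental dynamics, arXiv:2507.11370.

\bibitem{CG} L. Carleson and T. W. Gamelin, \textit{Complex Dynamics}, Springer, 1993.

\bibitem{D} P. Dom\'{\i}nguez, Connectedness properties of Julia sets of transcendental entire functions, \textit{Complex Variables Theory Appl.} 32 (1997), 199--215.

\bibitem{DH} A. Douady and J. H. Hubbard, On the dynamics of polynomial-like mappings, \textit{Ann. Sci. \'Ecole Norm. Sup.} (4) 18 (1985), 287--343.

\bibitem{O1} J. W. Osborne, The structure of spider's web fast escaping sets, \textit{Bull. London Math. Soc.} 44 (2012); arXiv:1011.0359.

\bibitem{O2} J. W. Osborne, Spiders' webs and locally connected Julia sets of transcendental entire functions, \textit{Ergodic Theory Dynam. Systems} 33 (2013); arXiv:1110.3256.

\bibitem{O3} J. W. Osborne, Connectedness properties of the set where the iterates of an entire function are bounded, \textit{Math. Proc. Cambridge Philos. Soc.} 155 (2013); arXiv:1208.3692.

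\bibitem{QY} W. Qiu and Y. Yin, Proof of the Branner--Hubbard conjecture on Cantor Julia sets, \textit{Sci. China Ser. A} 52 (2009), 45--65.

\bibitem{RS11} P. J. Rippon and G. M. Stallard, Slow escaping points of meromorphic functions, \textit{Trans. Amer. Math. Soc.} 363 (2011), 4171--4201.

\bibitem{RS12} P. J. Rippon and G. M. Stallard, Fast escaping points of entire functions, \textit{Proc. London Math. Soc.} (3) 105 (2012), 787--820; arXiv:1009.5081.

\end{thebibliography}

\end{document}
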